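\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\pos}{pos}
\allowdisplaybreaks[4]

\title{\bf\Large A Kruskal--Katona theorem for cross-intersecting families\\ with prescribed covering numbers}
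\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product version of the Hilton--Milner theorem concerns two cross-intersecting families whose covering numbers are at least two. We consider cross-intersecting families $\cF\subset\binom{[n]}{k}$ and $\cG\subset\binom{[n]}{\ell}$ with covering numbers at least $a$ and $b$, for arbitrary $a$ and $b$, and prove two results. First, we determine all possible pairs $(|\cF|,|\cG|)$ whenever $n\ge\max\{k+\ell,ak,b\ell\}$. The upper bound in this description holds for every $n\ge k+\ell$, and its case $a=b=1$ is the Kruskal--Katona theorem. Second, we deduce a closed formula for the maximum of $|\cF||\cG|$ when $k,\ell\ge4$, $n\ge4\max\{k,\ell\}$ and $n>\max\{(a-1)k,(b-1)\ell\}$. The proof represents sets by products of generic linear forms and compares the resulting Hilbert functions.
\end{abstract}

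\section{Introduction}\label{sec:intro}

We write $[i,j]=\{i,i+1,\ldots,j\}$ and $[n]=[1,n]$, and $\binom{[n]}{k}$ stands for the collection of $k$-subsets of $[n]$. A family is \emph{intersecting} if no two of its members are disjoint. A \emph{cover} of a family $\cF$ is a set that meets all its members, and the \emph{covering number} $\tau(\cF)$ is the least size of a cover. The Erd\H{o}s--Ko--Rado theorem \cite{EKR} says that for $n\ge 2k$ an intersecting family in $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members. Hilton and Milner improved this for \emph{non-trivial} families, those with $\tau(\cF)\ge2$.

\begin{theorem}[Hilton--Milner \cite{HM}]
If $n>2k\ge4$ and $\cF\subset\binom{[n]}{k}$ is intersecting and non-trivial, then $|\cF|\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$.
\end{theorem}

Families $\cF$ and $\cG$ are \emph{cross-intersecting} if each member of one is a cover of the other. Their possible sizes are described completely by the Kruskal--Katona theorem, in the following form due to Hilton.

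\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka}]\label{thm:KK}
If $n\ge k+\ell$ and $\cF\subset\binom{[n]}{k}$, $\cG\subset\binom{[n]}{\ell}$ are cross-intersecting, then so are the lexicographic initial segments of $\binom{[n]}{k}$ and $\binom{[n]}{\ell}$ of sizes $|\cF|$ and $|\cG|$.
\end{theorem}

This turns any question about $|\cF|$ and $|\cG|$ into a numerical one. For example, it underlies the inequality $|\cF||\cG|\le\binom{n-1}{k-1}\binom{n-1}{\ell-1}$ for $n\ge2\max\{k,\ell\}$, due to Pyber \cite{P} and Matsumoto and Tokushige \cite{MT}. However, one of the two initial segments always has covering number at most $1$. Non-trivial pairs have therefore needed separate arguments, such as those of M\"ors \cite{Mo}, F\"uredi \cite{Fu} and Frankl \cite{F24}.

For $k=\ell$, the maximum product of a non-trivial pair was found by Frankl and Wang \cite{FW23,FW26} and Huang \cite{H}. For $k\ne\ell$, Frankl and Wang \cite{FW26} conjectured that a pair of Hilton--Milner type remains optimal. Counterexamples were given by Huang \cite{H} and by Bu, Feng, Huang, Lu and Wang \cite{BFHLW}; the latter authors also proved the conjecture for $3\le\ell<k$ and $n>100\ell k^2$. Wu and Zhang then obtained the exact answer.

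\begin{theorem}[Wu--Zhang \cite{WZ}]\label{thm:WZ}
Let $k\ge\ell\ge3$, $n\ge2k$ and $n>k+\ell$. The maximum of $|\cF||\cG|$ over non-trivial cross-intersecting families $\cF\subset\binom{[n]}{k}$, $\cG\subset\binom{[n]}{\ell}$ is the larger of
$$
\left(\tbinom{n-1}{k-1}-\tbinom{n-\ell-1}{k-1}+1\right)\left(\tbinom{n-1}{\ell-1}-\tbinom{n-k-1}{\ell-1}+1\right)
\quad\text{and}\quad
\left(\tbinom{n-2}{k-2}+1\right)\sum_{i=1}^2\left(\tbinom{n-i}{\ell-1}-\tbinom{n-k-i}{\ell-1}\right).
$$
\end{theorem}

\noindent One step of their proof is a lexicographic comparison in the spirit of Theorem \ref{thm:KK}, which applies to shifted non-trivial pairs.

The study of larger covering numbers goes back to Erd\H{o}s and Lov\'asz \cite{EL}. For two families, Frankl, Lin and Wu \cite{FLW} investigated the product when the covering numbers are small, and the same authors treated the opposite extreme.

\begin{theorem}[Lin--Frankl--Wu \cite{LFW}]\label{thm:LFW}
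For $k=3$ and for all sufficiently large $k$, the maximum of $|\cF||\cG|$ over cross-intersecting $k$-uniform families with $\tau(\cF)=\tau(\cG)=k$ is $(k^{k-1}+k-1)^2$.
\end{theorem}

Call $(\cF,\cG)$ an \emph{$(a,b)$-pair} if $\cF\subset\binom{[n]}{k}$ and $\cG\subset\binom{[n]}{\ell}$ are cross-intersecting, $\tau(\cF)\ge a$ and $\tau(\cG)\ge b$. For $a,b\ge1$ this forces $a\le\ell$ and $b\le k$. So we assume throughout that
\begin{equation}\label{eq:standing}
k,\ell\ge2,\qquad 1\le a\le\ell,\qquad 1\le b\le k,\qquad n\ge k+\ell.
\end{equation}
All the results on two families quoted above are parts of the following problem.

\begin{problem}\label{prob}
Which pairs of integers occur as $(|\cF|,|\cG|)$ for an $(a,b)$-pair $(\cF,\cG)$?
\end{problem}

Our first main result, Theorem \ref{thm:main}, solves Problem \ref{prob} for all $k,\ell,a,b$, provided that $n\ge\max\{ak,b\ell\}$. In Section \ref{sec:construction} we construct $(a,b)$-pairs from lattice paths in a grid and compute their sizes. In Section \ref{sec:main} we prove, for every $n\ge k+\ell$, that the sizes of any $(a,b)$-pair are bounded simultaneously by one of these pairs of numbers. The case $a=b=1$ is Theorem \ref{thm:KK}. Maximizing the product, a weighted sum, or any other increasing function of the two sizes is thus reduced to comparing explicit numbers.

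Our second main result, Theorem \ref{thm:product} in Section \ref{sec:product}, carries out this comparison for the product. With the convention that $\binom{m}{r}=0$ for all integers $m<r$, put
$$
M_{\cF}\coloneqq a-1+\sum_{i\ge0}(-1)^i\binom{b-1}{i}\binom{n-1-i\ell}{k-1},\qquad
M_{\cG}\coloneqq b-1+\sum_{i\ge0}(-1)^i\binom{a-1}{i}\binom{n-1-ik}{\ell-1}.
$$
We show that $|\cF||\cG|\le M_{\cF}M_{\cG}$ for all $a$ and $b$ when $k,\ell\ge4$ and $n\ge4\max\{k,\ell\}$, and that this is sharp for $n>\max\{(a-1)k,(b-1)\ell\}$. Both results are about sizes; we do not classify the extremal families.

\section{A construction for Problem \ref{prob}}\label{sec:construction}

\subsection{Cuts and their families}

We begin with two auxiliary families, which serve only to define the relevant sizes.

For distinct sets $A,A'$ of positive integers, write $A\prec A'$ if $\min(A\triangle A')\in A$. The \emph{gaps} of an $r$-set $A=\{x_1<\cdots<x_r\}$ are the numbers $u_i=x_i-x_{i-1}-1$ for $1\le i\le r$, where $x_0=0$. The \emph{degree} of $A$ is
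$$
\deg A\coloneqq u_1+\cdots+u_r=x_r-r.
$$
On $r$-sets, $\prec$ is the increasing lexicographic order of the gap vectors. For a family $\cD$, we denote by $\cD_d$, $\cD_{<d}$ and $\cD_{\le d}$ its subfamilies of the indicated degrees. Let $\cM(r,e,c)$ be the family of all $r$-sets of positive integers whose first $c$ gaps are smaller than $e$.

A \emph{cut} is a pair of sets $(P,Q)$ such that, for some $m\ge1$,
$$
P\cup Q=[m],\qquad P\cap Q=\{m\},\qquad |P|\le k,\qquad |Q|\le\ell.
$$
Such pairs are the usual way to index the extremal cases of Theorem \ref{thm:KK}; see, for example, \cite{KZ}. Let $\cL(P)$ consist of all sets $A$ with $A\cap[m]\preceq P$, and define $\cL(Q)$ in the same way. Note that $\cL(P)$ is the disjoint union of the classes
\begin{equation}\label{eq:class}
\bigl\{A: A\cap[x]=(P\cap[x-1])\cup\{x\}\bigr\},\qquad x\in Q.
\end{equation}
We define
\begin{align*}
\cA(P)&\coloneqq\left(\tbinom{[n]}{k}\cap\cL(P)\cap\cM(k,\ell,b)\right)\cup\bigl\{[i,i+k-1]:1\le i\le a\bigr\},\\
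\cB(Q)&\coloneqq\left(\tbinom{[n]}{\ell}\cap\cL(Q)\cap\cM(\ell,k,a)\right)\cup\bigl\{[i,i+\ell-1]:1\le i\le b\bigr\}.
\end{align*}
The intervals listed here are called \emph{special}. Those of $\cA(P)$ have degree less than $\ell$, and hence lie in $\cM(k,\ell,b)$. The symmetric statement holds for $\cB(Q)$.

\begin{lemma}\label{lem:cuts}
Let $(P,Q)$ range over all cuts.
\begin{enumerate}
\item[(i)] $\cL(P)$ is closed under taking supersets and $\prec$-predecessors, and $A\notin\cL(P)$ if and only if $[m]\setminus A\in\cL(Q)$. In particular, $\cL(P)$ and $\cL(Q)$ are cross-intersecting.
\item[(ii)] For $A\in\binom{[k+\ell]}{k}$, we have $A\notin\cA(P)$ if and only if $[k+\ell]\setminus A\in\cB(Q)$.
\item[(iii)] The number $|\cA(P)_{\le\ell}|$ takes every integer value from $a$ to $\binom{k+\ell}{k}-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The closure properties are immediate. Complementation reverses $\prec$ on the subsets of $[m]$, and $[m]\setminus P=Q\setminus\{m\}$ is the immediate successor of $Q$. This gives the equivalence.

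(ii) A $k$-subset of $[k+\ell]$ lies outside $\cM(k,\ell,b)$ exactly when its complement is a special interval of $\cB(Q)$, and symmetrically. This settles the cases in which $A$ or its complement is special. The other cases follow from (i).

(iii) Let $A\in\binom{[k+\ell]}{k}$ be different from the last set $[\ell+1,k+\ell]$. Take the largest $m<k+\ell$ with $m\in A$ and $m+1\notin A$. Then $P=A\cap[m]$ and $Q=([m]\setminus A)\cup\{m\}$ form a cut, and the $k$-subsets of $[k+\ell]$ in $\cL(P)$ are $A$ and its predecessors. As $A$ advances, $|\cA(P)_{\le\ell}|$ starts at $a$ and grows in steps of at most $1$. It ends at $\binom{k+\ell}{k}-b$, since the last set is one of the $b$ sets outside $\cM(k,\ell,b)$.
\end{proof}

\subsection{The grid construction}

Fix a cut $(P,Q)$, and for $x\in[m]$ put
$$
\row(x)\coloneqq|Q\cap[x-1]|+1,\qquad \col(x)\coloneqq|P\cap[x-1]|+1.
$$
The cells $(\row(x),\col(x))$ form a monotone lattice path in an $\ell\times k$ grid. We write $t_+=\max\{t,0\}$.

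\begin{theorem}\label{thm:construction}
For every cut $(P,Q)$,
\begin{align*}
|\cA(P)|&=(a-\min P)_++\sum_{x\in Q}\sum_{i\ge0}(-1)^i\binom{(b-\col(x))_+}{i}\binom{n-x-i\ell}{k-\col(x)},\\
|\cB(Q)|&=(b-\min Q)_++\sum_{x\in P}\sum_{i\ge0}(-1)^i\binom{(a-\row(x))_+}{i}\binom{n-x-ik}{\ell-\row(x)}.
\end{align*}
If $n\ge\max\{ak,b\ell\}$, then there is an $(a,b)$-pair of sizes $(f,g)$ for all integers $f,g$ with $a\le f\le|\cA(P)|$ and $b\le g\le|\cB(Q)|$.
\end{theorem}

\begin{proof}
{\bf First, we compute the sizes.} Consider the class \eqref{eq:class} of some $x\in Q$, and put $c=\col(x)$. Its members have $c$ elements in $[x]$ and miss fewer than $\ell$ elements of $[x]$, so their first $c$ gaps are smaller than $\ell$. Inclusion--exclusion over the next $(b-c)_+$ gaps shows that the class contains
\begin{equation}\label{eq:count}
\sum_{i\ge0}(-1)^i\binom{(b-c)_+}{i}\binom{n-x-i\ell}{k-c}
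\end{equation}
members of $\binom{[n]}{k}\cap\cM(k,\ell,b)$. The interval $[i,i+k-1]$ lies in $\cL(P)$ exactly when $i\le\min P$. This proves the first formula, and the second is symmetric.

\vspace{2mm}
{\bf Next, we choose rows and columns.} We want pairwise disjoint $k$-sets $X_1,\ldots,X_a$ and pairwise disjoint $\ell$-sets $Y_1,\ldots,Y_b$ in $[n]$ such that every $X_i$ meets every $Y_j$, and such that for $x\in[m]$,
$$
x\in X_{\row(x)}\ \text{ if }\row(x)\le a,\qquad x\in Y_{\col(x)}\ \text{ if }\col(x)\le b.
$$
A monotone path cannot have both a cell with $\row\le a$, $\col>b$ and a cell with $\row>a$, $\col\le b$. By symmetry, assume that it has no cell of the first kind. In an $\ell\times b$ array, place each $x\in[m]$ with $\col(x)\le b$ in its cell. Fill the remaining cells so that all entries are distinct elements of $[n]$, which is possible as $n\ge b\ell$. Let $Y_1,\ldots,Y_b$ be the columns. As $n\ge ak$, the first $a$ rows can be extended to disjoint $k$-sets $X_1,\ldots,X_a$.

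\vspace{2mm}
{\bf Finally, we define the pair.} Let
\begin{align*}
\cF&\coloneqq\{X_1,\ldots,X_a\}\cup\left\{A\in\tbinom{[n]}{k}\cap\cL(P): A\text{ meets each of }Y_1,\ldots,Y_b\right\},\\
\cG&\coloneqq\{Y_1,\ldots,Y_b\}\cup\left\{B\in\tbinom{[n]}{\ell}\cap\cL(Q): B\text{ meets each of }X_1,\ldots,X_a\right\}.
\end{align*}
These families are cross-intersecting by Lemma \ref{lem:cuts}(i). A member of the class \eqref{eq:class} meets $Y_j$ for all $j\le\min\{b,c\}$, and the other columns avoid $[x]$. So the number of $k$-subsets of $[n]$ in the class that meet all the columns is again \eqref{eq:count}. For $\min P<i\le a$, the set $X_i$ avoids $[\min P]$ and therefore lies outside $\cL(P)$. Hence $|\cF|\ge|\cA(P)|$, and likewise $|\cG|\ge|\cB(Q)|$. Deleting members other than the $X_i$ and $Y_j$ leaves an $(a,b)$-pair of sizes $(f,g)$.
\end{proof}

\begin{remark}\label{rem:examples}
{\rm The cut $P=Q=\{1\}$ gives the sizes $M_{\cF}$ and $M_{\cG}$. For $a=b=2$, this cut and the cut $(\{1,2\},\{2\})$ give the two products in Theorem \ref{thm:WZ}, while $(\{1\}\cup[3,k+1],\{2,k+1\})$ gives the sizes of the two-center pair of \cite{BFHLW}. The hypothesis $n\ge\max\{ak,b\ell\}$ in Theorem \ref{thm:construction} cannot be weakened, because $a$ sets with covering number $a$ must be pairwise disjoint.}
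\end{remark}

\section{The construction is optimal}\label{sec:main}

We can now state the first main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}. For every $(a,b)$-pair $(\cF,\cG)$ there is a cut $(P,Q)$ with
$$
|\cF|\le|\cA(P)|\qquad\text{and}\qquad|\cG|\le|\cB(Q)|.
$$
If also $n\ge\max\{ak,b\ell\}$, then an $(a,b)$-pair of sizes $(f,g)$ exists if and only if $a\le f\le|\cA(P)|$ and $b\le g\le|\cB(Q)|$ for some cut $(P,Q)$.
\end{theorem}

The second assertion follows from the first and Theorem \ref{thm:construction}. To prove the first, we replace each element of $[n]$ by a generic linear form, each member of $\cF$ by a product of these forms, and each member of $\cG$ by a point at which the products vanish. This leads to decompositions $|\cF|=\sum h_d$ and $|\cG|=\sum g_d$. The covering number of $\cG$ limits the growth of $(h_d)$, and that of $\cF$ limits the growth of $(g_d)$. It then suffices to find a cut that controls $h_0,\ldots,h_\ell$ and $g_0,\ldots,g_k$, and Lemma \ref{lem:key} provides the inequality needed for this.

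\subsection{Some auxiliary lemmas}

Let $e_1\le\cdots\le e_r$ be positive integers or $\infty$, and let $\cM$ be the set of integer vectors $u$ with $0\le u_i<e_i$, in increasing lexicographic order. Let $\cM_d$ consist of the vectors with coordinate sum $d$. For $\cD\subset\cM$, let $\partial\cD$ be the set of vectors obtained from a member of $\cD$ by lowering one positive coordinate by $1$.

\begin{theorem}[Clements--Lindstr\"om \cite{CL}]\label{thm:CL}
Let $\cD\subset\cM_{d+1}$, and let $\cD'$ consist of the first $|\cD|$ members of $\cM_{d+1}$. Then $\partial\cD'$ lies among the first $|\partial\cD|$ members of $\cM_d$.
\end{theorem}

Let $(h_d)_{d\ge0}$ be integers with $0\le h_d\le|\cM_d|$, and let $\cD$ consist of the first $h_d$ members of $\cM_d$ for every $d$. If $\partial\cD\subset\cD$, we say that $(h_d)$ is \emph{$\cM$-admissible} and that $\cD$ is its \emph{compressed family}. We identify sets with their gap vectors, so these notions apply to $\cM(r,e,c)$.

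For an $r$-set $U$ and $0\le d\le\deg U$, let $U^{(d)}$ be the set obtained from $[r+d]$ by deleting the $d$ smallest positive integers outside $U$. Its gap vector arises from that of $U$ by repeatedly lowering the last positive gap. Thus $\deg U^{(d)}=d$ and $U^{(d)}\preceq U$, and a compressed family that contains $U$ also contains $U^{(d)}$.

\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item[(i)] If $A\prec U$ are $r$-sets and $\deg A\le d\le\deg U$, then $A\preceq U^{(d)}$. Hence a compressed family in $\cM$ that contains $U$ contains every $A\in\cM$ with $A\prec U$ and $\deg A\le\deg U$.
\item[(ii)] Let $(P,Q)$ be a cut and $\cD$ a compressed family of $k$-sets. If $\cD_\ell\subset\cL(P)$, then $\cD_d\subset\cL(P)$ for all $d\ge\ell$. The same holds with $(k,P)$ and $(\ell,Q)$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x=\min(A\triangle U)\in A$. The sets $A$ and $U$ miss the same integers below $x$, and there are at most $\deg A\le d$ of these. If there are exactly $d$, then $A=U^{(d)}$. Otherwise $U^{(d)}\cap[x]=U\cap[x]$, so $A\prec U^{(d)}$. For the second statement take $d=\deg A$.

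(ii) Suppose that $U\in\cD_d\setminus\cL(P)$ with $d\ge\ell$. Then $[m]\setminus U\in\cL(Q)$, so $[x]\setminus U=(Q\cap[x-1])\cup\{x\}$ for some $x\in P$. This set has at most $\ell$ elements, and therefore $U^{(\ell)}\cap[x]=U\cap[x]$. It follows that $U^{(\ell)}\in\cD_\ell\setminus\cL(P)$, a contradiction.
\end{proof}

The next lemma will be applied in two different settings. The greedy ordering in its proof is due to Abedelfatah \cite{A15,A16}.

A \emph{word} $\pi$ is a finite sequence of distinct positive integers, called letters, each carrying a sign $+$ or $-$. We write $\pi^+$ and $\pi^-$ for its sets of positive and negative letters, and $\pi x^{\pm}$ for the word obtained by appending a new letter $x$.

\begin{lemma}\label{lem:words}
Let $1\le c\le r$, and let $\cH$ be a family of $e$-sets of positive integers with $\tau(\cH)\ge c$. Suppose that integers $\phi_d(\pi)\ge0$ are given for $d\ge0$ and $|\pi^+|<r$, and put $\phi_d(\pi)=0$ if $d<0$ or $|\pi^+|=r$. Assume the following whenever $d\ge0$ and $|\pi^+|<r$.
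\begin{enumerate}
\item[(a)] $\phi_0(\pi)\le1$.
\item[(b)] $\phi_d(\pi)=\phi_d(\pi x^+)+\phi_{d-1}(\pi x^-)$ for every new letter $x$, unless $d=0$ and $|\pi^+|=r-1$.
\item[(c)] Deleting a negative letter from $\pi$ does not decrease $\phi_d(\pi)$.
\item[(d)] $\phi_d(\pi)=0$ if $\pi^-$ contains a member of $\cH$.
\end{enumerate}
Then $(\phi_d(\emptyset))_{d\ge0}$ is $\cM(r,e,c)$-admissible.
\end{lemma}

\begin{proof}
Let $\cM^i$ be the set of non-negative integer vectors $(u_{i+1},\ldots,u_r)$ with $u_j<e$ for $j\le c$. We prove by downward induction on $i=|\pi^+|$ that $(\phi_d(\pi))_{d\ge0}$ is $\cM^i$-admissible. If $i<c$, some member of $\cH$ avoids $\pi^+$. In this case fix a set $X$ of exactly $e$ new letters such that $\pi^-\cup X$ contains a member of $\cH$.

Let $i=r-1$. For $d\ge1$, (b) and (c) give $\phi_d(\pi)=\phi_{d-1}(\pi x^-)\le\phi_{d-1}(\pi)$. By (a), we have a non-increasing sequence of zeros and ones. If $c=r$, then appending the letters of $X$ with negative signs and using (d) gives $\phi_e(\pi)=0$. So the sequence is admissible.

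Now let $i\le r-2$ and fix $d\ge0$. If $i\ge c$, let $X$ be any set of $d+2$ new letters. List $X$ as $x_0,x_1,\ldots$ by the following rule: with $\pi_j=\pi x_0^-\cdots x_{j-1}^-$, the letter $x_j$ maximizes $\phi_{d-j}(\pi_jx^+)$ among the unused $x\in X$. Repeated use of (b) gives
\begin{equation}\label{eq:slices}
\phi_t(\pi)=\sum_{j=0}^{|X|-1}\phi_{t-j}(\pi_jx_j^+)\qquad\text{for }t\in\{d,d+1\},
\end{equation}
since the remainder $\phi_{t-|X|}(\pi_{|X|})$ vanishes, by (d) or because $t<|X|$.

Take the compressed family in $\cM^{i+1}$ of the sequence $(\phi_t(\pi_jx_j^+))_t$, and let $D_j$ and $E_j$ be its parts of degrees $d+1-j$ and $d-j$. Then $\partial D_j\subset E_j$. By (c) and the choice of $x_j$,
$$
|D_{j+1}|=\phi_{d-j}(\pi_jx_j^-x_{j+1}^+)\le\phi_{d-j}(\pi_jx_{j+1}^+)\le\phi_{d-j}(\pi_jx_j^+)=|E_j|.
$$
Both sets are initial segments of $\cM^{i+1}_{d-j}$, so $D_{j+1}\subset E_j$. Therefore
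$$
D=\bigcup_j\,\{j\}\times D_j\subset\cM^i_{d+1}\qquad\text{and}\qquad E=\bigcup_j\,\{j\}\times E_j\subset\cM^i_d
$$
satisfy $\partial D\subset E$. By \eqref{eq:slices}, their sizes are $\phi_{d+1}(\pi)$ and $\phi_d(\pi)$. Theorem \ref{thm:CL} completes the induction.
\end{proof}

\subsection{Generic linear forms}

{\bf For the rest of this section, $(\cF,\cG)$ is a fixed $(a,b)$-pair.}

Let $R=\mathbb{C}[z_1,\ldots,z_N]$, where the number $N\ge1$ of variables will vary. A subscript on a graded space denotes a homogeneous component, and $K:y=\{f:yf\in K\}$ for an ideal $K$. A sequence $\by=(y_0,y_1,y_2,\ldots)$ of linear forms is \emph{generic} if all their coefficients together are algebraically independent over $\mathbb{Q}$. Any $N$ of these forms are linearly independent. Two generic sequences in $N$ variables differ by an automorphism of $\mathbb{C}$, so the dimensions considered below do not depend on the choice of $\by$. Put
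$$
y^A\coloneqq\prod_{x\in A}y_x,\qquad \langle Z\rangle\coloneqq(y_x:x\in Z),\qquad J=J(\by)\coloneqq(y^A:A\in\cF).
$$
Cross-intersection gives $J\subset\langle B\rangle$ for every $B\in\cG$. If $|Z|<N$, then $\langle Z\rangle$ is a prime ideal that contains no $y_x$ with $x\notin Z$.

For a linear form $y$ involving $z_N$, we identify $R/(y)$ with $\mathbb{C}[z_1,\ldots,z_{N-1}]$ and write $f|_y$ for the image of $f$. Let $N\ge2$ and $x\ge1$, and let $v$ be a linear form whose coefficients are algebraically independent over those of $\by$. The sequence $\by'$ given by
\begin{equation}\label{eq:restriction}
y'_w=y_w|_{y_x}\quad(w\ne x),\qquad y'_x=v|_{y_x}
\end{equation}
is generic in $N-1$ variables. We call it a \emph{restriction of $\by$ along $x$}. Each generator of $J(\by)$ is sent either to $0$ or to a generator of $J(\by')$, so
\begin{equation}\label{eq:Jrestrict}
J(\by)|_{y_x}\subset J(\by').
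\end{equation}

Our first application of Lemma \ref{lem:words} is a case of the Eisenbud--Green--Harris conjecture proved by Abedelfatah \cite{A16}; see also \cite{CCV}.

\begin{lemma}\label{lem:EGH}
Let $1\le c\le\min\{a,N\}$, and let $K\supset J$ be a homogeneous ideal of $R$. Then $(\dim(R/K)_d)_{d\ge0}$ is $\cM(N,k,c)$-admissible.
\end{lemma}

\begin{proof}
Define $K^\emptyset=K$, $K^{\pi x^+}=K^\pi+(y_x)$ and $K^{\pi x^-}=K^\pi:y_x$. We apply Lemma \ref{lem:words} with $r=N$, $\cH=\cF$ and $\phi_d(\pi)=\dim(R/K^\pi)_d$. Condition (a) is clear. Condition (b) follows from the exact sequence
$$
0\longrightarrow(R/K^{\pi x^-})_{d-1}\xrightarrow{\ y_x\ }(R/K^\pi)_d\longrightarrow(R/K^{\pi x^+})_d\longrightarrow0,
$$
whose last space is zero when $|\pi^+|=N-1$ and $d\ge1$. Inserting a negative letter can only enlarge the ideal, which gives (c). Finally, $y^{A\setminus\pi^-}\in K^\pi$ for every $A\in\cF$, which gives (d).
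\end{proof}

In the second application the degree stays fixed and the number of variables changes. The two signs exchange their roles.

\begin{lemma}\label{lem:variables}
Suppose that a space $W(\by)\subset R_{k-1}$ is assigned to every generic sequence $\by$, in any number $N$ of variables, and that the assignment commutes with the automorphisms of $\mathbb{C}$. Assume that
\begin{enumerate}
\item[(1)] $W(\by)|_{y_x}\subset W(\by')$ whenever $\by'$ is a restriction of $\by$ along $x\ge1$;
\item[(2)] $W(\by)\subset\langle B\rangle$ for all $B\in\cG$, provided that $N>\ell$.
\end{enumerate}
Let $w_d=\dim W(\by)$ for $N=d+1$. Then $(w_d)_{d\ge0}$ is $\cM(k,\ell,b)$-admissible.
\end{lemma}

\begin{proof}
Let $K^\emptyset$ be the ideal generated by $W(\by)$, and define $K^{\pi x^+}=K^\pi:y_x$ and $K^{\pi x^-}=K^\pi+(y_x)$. Then $K^\pi\supset\langle\pi^-\rangle$. Put
$$
\phi_d(\pi)\coloneqq\dim\bigl(K^\pi/\langle\pi^-\rangle\bigr)_{k-1-|\pi^+|},\qquad\text{computed with }N=d+1+|\pi^-|.
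$$
Thus $L=K^\pi/\langle\pi^-\rangle$ is an ideal of a polynomial ring in $d+1$ variables. We check the conditions of Lemma \ref{lem:words} with $r=k$, $\cH=\cG$ and $c=b$.

Condition (a) holds because there is only one variable when $d=0$. With $t=k-1-|\pi^+|$, we have the exact sequence
$$
0\longrightarrow(L:y_x)_{t-1}\xrightarrow{\ y_x\ }L_t\longrightarrow\bigl((L+(y_x))/(y_x)\bigr)_t\longrightarrow0.
$$
Its first space has dimension $\phi_d(\pi x^+)$. Its last space has dimension $\phi_{d-1}(\pi x^-)$ if $d\ge1$, and is zero if $d=0$ and $t\ge1$. This proves (b).

For (c), let $\rho$ arise from $\pi$ by deleting $x^-$, and let $\by'$ be a restriction of $\by$ along $x$. We claim that $K^\pi(\by)|_{y_x}\subset K^\rho(\by')$. The corresponding inclusion for the empty word is (1). It is preserved when we add $(y_w)$ and $(y'_w)$ to the two ideals, or take their quotients by $y_w$ and $y'_w$, for a letter $w\ne x$. Adding $(y_x)$ to the first ideal does not change its image. This proves the claim. The map $f\mapsto f|_{y_x}$ induces an isomorphism between the two polynomial rings taken modulo $\langle\pi^-\rangle$ and $\langle\rho^-\rangle$ respectively. Hence $\phi_d(\pi)\le\phi_d(\rho)$.

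For (d), suppose that $\pi^-$ contains some $B\in\cG$. Then $N>\ell$, so $K^\emptyset\subset\langle\pi^-\rangle$ by (2). The prime ideal $\langle\pi^-\rangle$ contains no $y_x$ with $x\in\pi^+$, so each step along $\pi$ keeps the ideal inside it. Thus $K^\pi=\langle\pi^-\rangle$ and $\phi_d(\pi)=0$.
\end{proof}

We now define the two sequences. Working in $d+1$ variables, let
$$
H(d)\coloneqq\dim J_k,\qquad h_d\coloneqq\dim(J:y_0)_{k-1},
$$
and put $H(-1)=0$. Reduction modulo $y_0$ shows that $h_d=H(d)-H(d-1)$. The spaces $(J:y_0)_{k-1}$ satisfy condition (1) of Lemma \ref{lem:variables} by \eqref{eq:Jrestrict}, and condition (2) because $\langle B\rangle$ is prime. In $n-k+1$ variables, the products $y^A$ with $A\in\binom{[n]}{k}$ are linearly independent: at a non-zero common root of the forms $y_x$ with $x\in[n]\setminus A$, only $y^A$ does not vanish. Therefore
\begin{equation}\label{eq:h}
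(h_d)\text{ is $\cM(k,\ell,b)$-admissible},\qquad |\cF|=\sum_{d=0}^{n-k}h_d.
\end{equation}
Let $\cD$ be the compressed family of $(h_d)$.

In $\ell+1$ variables, each $\langle B\rangle$ with $B\in\cG$ is the ideal of a projective point. Working in this ring, let
$$
I\coloneqq\bigcap_{B\in\cG}\langle B\rangle,\qquad \bar I\coloneqq I|_{y_0},\qquad \bar J\coloneqq J|_{y_0},\qquad g_d\coloneqq\dim\bigl(R/(I+(y_0))\bigr)_d.
$$
We have $J\subset I$ and $I:y_0=I$. The latter gives $g_0+\cdots+g_d=\dim(R/I)_d$. The form $y^{[n]\setminus B}$ vanishes at all the points except that of $B$, so $\dim(R/I)_{n-\ell}=|\cG|$. Applying Lemma \ref{lem:EGH} to $\bar I\supset\bar J$, we obtain
\begin{equation}\label{eq:g}
(g_d)\text{ is $\cM(\ell,k,a)$-admissible},\qquad |\cG|=\sum_{d=0}^{n-\ell}g_d.
\end{equation}
Since $J:y_0\subset I$ and $\bar J\subset\bar I$, we also have
\begin{equation}\label{eq:IJ}
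h_\ell\le\dim I_{k-1},\qquad H(\ell-1)=\dim\bar J_k\le\dim\bar I_k.
\end{equation}

It remains to account for the special intervals. For a $k$-set $U$, let $\pos(U)$ be the number of $k$-sets $C\preceq U$ with $\deg C=\deg U$. Let $\sigma(U)$ be the number of $k$-sets $A$ with $\deg A<\deg U$ such that $A\prec U$ or $A$ is an interval.

\begin{lemma}\label{lem:numerical}
Let $U$ be a $k$-set of degree $c$, where $1\le c\le a$, and let $K\supset J$ be a homogeneous ideal in $c$ variables. If
$$
\sum_{i<k}\dim K_i\ge\pos(U)\qquad\text{or}\qquad\dim K_{k-1}\ge\pos(U^{(c-1)}),
$$
then $\dim K_k\ge\sigma(U)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:EGH}, the sequence $(\dim(R/K)_i)_i$ has a compressed family $\cE\subset\cM(c,k,c)$. There are $\dim R_i$ sets of size $c$ and degree $i$, and exactly $\dim K_i$ of them lie outside $\cE$. The map $A\mapsto A^*=[k+c]\setminus A$ reverses $\prec$. It matches the $k$-sets of degree less than $c$ with the $c$-sets of degree $k$, and the $k$-sets of degree $c$ with the $c$-sets of degree less than $k$. It is enough to show that $A^*\notin\cE$ for every $A$ counted by $\sigma(U)$.

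If $A$ is an interval, then $A^*$ has a gap equal to $k$, so $A^*\notin\cE$. Suppose that $A\prec U$ and $A^*\in\cE$. By Lemma \ref{lem:trunc}(i), $\cE$ contains every $c$-set of degree less than $k$ that precedes $A^*$. In particular, it contains $C^*$ for every $k$-set $C\succeq U$ of degree $c$. Hence $\sum_{i<k}\dim K_i<\pos(U)$.

Next, the map
$$
C\longmapsto(C^*)^{(k-1)}=([k+c-1]\setminus C)\cup\{k+c-1\}
$$
is a bijection from the $k$-sets of degree $c-1$ to the $c$-sets of degree $k-1$. If $C\succeq U^{(c-1)}$, then $C\succeq A$ by Lemma \ref{lem:trunc}(i). So $(C^*)^{(k-1)}\prec C^*\preceq A^*$, and $(C^*)^{(k-1)}\in\cE$. Hence $\dim K_{k-1}<\pos(U^{(c-1)})$. Both alternatives in the hypothesis fail, a contradiction.
\end{proof}

The proof of the next lemma uses the differentiation argument familiar from generic initial ideals in characteristic zero; compare \cite{G}.

\begin{lemma}\label{lem:derivative}
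Let $U$ be a $k$-set of degree $c$, where $1\le c\le a$. If $h_c\ge\pos(U)$, then $H(c-1)\ge\sigma(U)$.
\end{lemma}

\begin{proof}
Work in $c+1$ variables, and for $0\le i\le k$ put
$$
K_i\coloneqq\{f|_{y_0}: f\in R_i,\ y_0^{k-i}f\in J\}.
$$
These spaces are isomorphic to the successive quotients of the filtration of $J_k$ by divisibility by powers of $y_0$. Thus $\sum_{i<k}\dim K_i=h_c$, and $K_k=J_k|_{y_0}$ has dimension $H(c-1)$.

Fix a variable $z_j$. By algebraic independence, there is a derivation $\delta$ of the field $\mathbb{C}$ which, applied to the coefficients of polynomials, satisfies $\delta y_0=z_j$ and $\delta y_x=0$ for all $x\ge1$. Since $\delta$ kills the products spanning $J_k$, it maps $J_k$ into itself. If $i<k$ and $y_0^{k-i}f\in J_k$, it follows that
$$
y_0^{k-i-1}\bigl((k-i)z_jf+y_0\,\delta f\bigr)\in J_k,
$$
so $(z_jf)|_{y_0}\in K_{i+1}$. Therefore $K_0,\ldots,K_k$ are the components of degree at most $k$ of the ideal they generate. This ideal contains $J|_{y_0}$, and Lemma \ref{lem:numerical} applies.
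\end{proof}

\begin{lemma}\label{lem:key}
Let $U\in\cD_\ell$. Let $\cS$ consist of the $k$-sets $A\prec U$ of degree less than $\ell$, together with the intervals $[i,i+k-1]$ for $1\le i\le a$. Then $\dim\bar I_k\ge|\cS|$.
\end{lemma}

\begin{proof}
Put $c=\min\{a,\ell-1\}$. Every $k$-set of degree less than $\ell$ lies in $\cM(k,\ell,b)$, and $U^{(c)}\in\cD$. Hence $h_c\ge\pos(U^{(c)})$. Lemmas \ref{lem:derivative} and \ref{lem:trunc}(i) give
$$
H(c-1)\ge\sigma(U^{(c)})\ge|\cS_{<c}|.
$$
For $c\le d<\ell$, the family $\cD_d$ contains every $A\prec U$ of degree $d$. Only one member of $\cS$ can remain uncounted, namely $[\ell,k+\ell-1]$ when $a=\ell$. Summing over the degrees, we get
$$
H(\ell-1)\ge|\cS|\quad\text{if }a<\ell,\qquad H(\ell-1)\ge|\cS|-1\quad\text{if }a=\ell.
$$
By \eqref{eq:IJ}, we are done unless $a=\ell$ and $\bar I_k=\bar J_k$. Assume that this is the case. The equality then holds for every generic sequence in $\ell+1$ variables.

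Let $\by$ be such a sequence, and let $x$, $v$ and $\by'$ be as in \eqref{eq:restriction}. We claim that
\begin{equation}\label{eq:limit}
I_k|_{y_x}\subset J(\by')_k.
\end{equation}
Let $V$ be the span of the products $y^A$ for $A\in\cF$, with the factor $y_x$ replaced by $v$ wherever it occurs. For a rational number $\varepsilon\ne0$, put $y=y_x-\varepsilon v$. The sequence $(y,y_1,y_2,\ldots)$ is generic, and $y_x\equiv\varepsilon v$ modulo $y$. Thus $I_k|_y=J_k|_y=V|_y$, and so $\dim\,(I_k+V)|_y=H(\ell-1)$. The rank of a matrix cannot increase in a limit. Letting $\varepsilon\to0$, we obtain
$$
\dim\,(I_k+V)|_{y_x}\le H(\ell-1).
$$
But $V|_{y_x}=J(\by')_k$ already has dimension $H(\ell-1)$. This proves \eqref{eq:limit}.

Now define, for a generic sequence in $N$ variables,
$$
W(\by)\coloneqq
\begin{cases}
\{f\in R_{k-1}:R_1f\subset J\}&\text{if }N\le\ell,\\
I_{k-1}&\text{if }N=\ell+1,\\
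0&\text{if }N>\ell+1.
\end{cases}
$$
Condition (1) of Lemma \ref{lem:variables} follows from \eqref{eq:Jrestrict} when $N\le\ell$ and from \eqref{eq:limit} when $N=\ell+1$, and it is trivial for larger $N$. Condition (2) is clear. So $(w_d)$ is $\cM(k,\ell,b)$-admissible. As $w_\ell\ge h_\ell$ by \eqref{eq:IJ}, its compressed family contains $U$, and hence $U^{(\ell-1)}$. Therefore $w_{\ell-1}\ge\pos(U^{(\ell-1)})$.

In $\ell$ variables, let $K$ be the ideal generated by $J$ and $W(\by)$. Then $K_{k-1}=W(\by)$ and $K_k=J_k$. Lemma \ref{lem:numerical} with $c=\ell$ gives $H(\ell-1)\ge\sigma(U)=|\cS|$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s=h_\ell+\dim\bar I_k$. Since $I:y_0=I$, we have $\dim I_k=\dim I_{k-1}+\dim\bar I_k$. So \eqref{eq:IJ} gives
\begin{equation}\label{eq:s}
H(\ell)\le s\le\dim I_k.
\end{equation}
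Exactly $b$ of the $k$-sets of degree $\ell$ lie outside $\cM(k,\ell,b)$, and exactly $a$ of the $\ell$-sets of degree $k$ lie outside $\cM(\ell,k,a)$. By \eqref{eq:h} and \eqref{eq:g},
$$
h_\ell\le\binom{k+\ell-1}{k-1}-b,\qquad \dim\bar I_k=\binom{k+\ell-1}{k}-g_k\ge a.
$$
Thus $a\le s\le\binom{k+\ell}{k}-b$. By Lemma \ref{lem:cuts}(iii), there is a cut $(P,Q)$ with $|\cA(P)_{\le\ell}|=s$. Write $\cA=\cA(P)$ and $\cB=\cB(Q)$.

\vspace{2mm}
{\bf First, we bound $|\cF|$.} Suppose that some $U\in\cD_\ell$ lies outside $\cL(P)$. Then all members of $\cL(P)$ precede $U$. Since $\cA_\ell$ contains no special interval, this gives $h_\ell>|\cA_\ell|$. Lemma \ref{lem:key} gives $\dim\bar I_k\ge|\cA_{<\ell}|$. Adding the two inequalities yields $s>s$, which is absurd.

Hence $\cD_\ell\subset\cL(P)$. By Lemma \ref{lem:trunc}(ii), $h_d\le|\cA_d|$ for $\ell\le d\le n-k$. Together with \eqref{eq:h} and \eqref{eq:s}, this gives
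$$
|\cF|=H(\ell)+\sum_{d=\ell+1}^{n-k}h_d\le|\cA|.
$$

{\bf Next, we bound $|\cG|$.} As $h_\ell\le|\cA_\ell|$, we have $\dim\bar I_k=s-h_\ell\ge|\cA_{<\ell}|$. Complementation in $[k+\ell]$ matches the $k$-sets of degree less than $\ell$ with the $\ell$-sets of degree $k$. So Lemma \ref{lem:cuts}(ii) and \eqref{eq:s} give
$$
g_k\le\binom{k+\ell-1}{k}-|\cA_{<\ell}|=|\cB_k|,\qquad
\sum_{d=0}^kg_d=\binom{k+\ell}{k}-\dim I_k\le\binom{k+\ell}{k}-s=|\cB_{\le k}|.
$$
The family $\cB_k$ is an initial segment of $\cM(\ell,k,a)_k$ contained in $\cL(Q)$. Applying Lemma \ref{lem:trunc}(ii) to the compressed family of $(g_d)$, we obtain $g_d\le|\cB_d|$ for $k\le d\le n-\ell$. Now \eqref{eq:g} gives $|\cG|\le|\cB|$.
\end{proof}

\section{The maximum product for all covering numbers}\label{sec:product}

For $n\ge\max\{ak,b\ell\}$, Theorem \ref{thm:main} shows that the maximum of $|\cF||\cG|$ over all $(a,b)$-pairs is the maximum of $|\cA(P)||\cB(Q)|$ over all cuts. By the examples of \cite{BFHLW,H}, the cut $P=Q=\{1\}$ need not be the best one when $n$ is close to $2\max\{k,\ell\}$. Our second main result says that it is the best one for somewhat larger $n$, whatever the covering numbers are. We have not tried to optimize the constants.

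\begin{theorem}\label{thm:product}
Let $k,\ell\ge4$, $1\le a\le\ell$, $1\le b\le k$ and $n\ge4\max\{k,\ell\}$. Then every $(a,b)$-pair satisfies
$$
|\cF||\cG|\le M_{\cF}M_{\cG},
$$
and equality implies $|\cF|=M_{\cF}$ and $|\cG|=M_{\cG}$. The bound is attained if $n>\max\{(a-1)k,(b-1)\ell\}$.
\end{theorem}

\subsection{Some auxiliary lemmas}

Throughout this subsection, $k,\ell\ge4$ and $n\ge4\max\{k,\ell\}$.

We encode subsets of $[n]$ by their characteristic $0$--$1$ strings. The \emph{$\cA$-strings} encode the members of $\binom{[n]}{k}\cap\cM(k,\ell,b)$, and the \emph{$\cB$-strings} encode the complements of the members of $\binom{[n]}{\ell}\cap\cM(\ell,k,a)$. Let $\alpha(w)$ and $\beta(w)$ be the numbers of $\cA$-strings and $\cB$-strings with prefix $w$. The special intervals give the \emph{special} strings $0^i1^k0\cdots0$ for $0\le i<a$ and $1^i0^\ell1\cdots1$ for $0\le i<b$.

A cut is determined by the characteristic string $\lambda$ of $P\cap[m-1]$ in $[m-1]$. This may be any string with fewer than $k$ ones and fewer than $\ell$ zeros, including the empty string. Call a string of length $n$ \emph{high} if it begins with $\lambda1$, or with $w1$ for some prefix $w0$ of $\lambda$. Then $\cA(P)$ corresponds to the $\cA$-strings that are high or special, and $\cB(Q)$ to the $\cB$-strings that are not high or are special.

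\begin{lemma}\label{lem:ratio}
Let $w$ have $i<k$ ones and $j<n-k$ zeros. Then $\alpha(w01)\le\alpha(w1)$. If $i\ge b$, or if $w$ ends in fewer than $\ell-1$ zeros, then
$$
\alpha(w01)\ge\left(1-\frac{k-i-1}{n-i-j-1}\right)\alpha(w1).
$$
The same holds for $\beta$ after interchanging $0$ with $1$, $k$ with $\ell$, and $a$ with $b$.
\end{lemma}

\begin{proof}
The first inequality follows by lowering the $(i+1)$-st gap. For the second we may assume $\alpha(w1)>0$. Put $r=k-i-1$ and $t=n-k-j$. Let $\Gamma_t$ be the set of non-negative integer vectors with $r+1$ coordinates and sum $t$ whose first $r$ coordinates obey the restrictions on the last $r$ gaps in $\cM(k,\ell,b)$. Then $\alpha(w1)=|\Gamma_t|$ and $\alpha(w01)=|\Gamma_{t-1}|$. Lowering a positive coordinate of a vector in $\Gamma_t$ gives a vector in $\Gamma_{t-1}$. Therefore
$$
t|\Gamma_t|=\sum_{u\in\Gamma_t}\sum_{p=1}^{r+1}u_p\le\sum_{u\in\Gamma_{t-1}}\sum_{p=1}^{r+1}(u_p+1)=(t+r)|\Gamma_{t-1}|,
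$$
which is the required inequality.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $w$ be a prefix of $\lambda$ that begins with $0$ and contains a $1$. Then the proportion of high strings among the non-special $\cA$-strings with prefix $w$ is at most their proportion among the $\cB$-strings with prefix $w$.
\end{lemma}

\begin{proof}
Let $w$ have $i$ ones and $j$ zeros. It ends in at most $j-1\le\ell-2$ zeros, so $\alpha(w0)>0$, and no special $\cA$-string begins with $w0$. Also $\beta(w0)>0$. Thus both collections of strings are non-empty. Let $p$ and $p'$ be the proportions of strings beginning with $w1$ in the first and the second collection. We show that $p\le p'$.

If $w=0^j1^{k-1}$ and $j<a$, then $p=0$. Otherwise Lemma \ref{lem:ratio} applies at $w$ to both $\alpha$ and $\beta$. Put
$$
q=1-\frac{k-i-1}{n-i-j-3},\qquad q'=1-\frac{\ell-j-1}{n-i-j-3}.
$$
Since $n\ge4\max\{k,\ell\}$, we have $q,q'\ge\frac23$ and $q+q'\ge\frac32$, whence $qq'\ge q+q'-1\ge\frac12$. Suppose that $w$ ends in $1$. As $\ell\ge4$, the lemma applies to $\alpha$ also at $w0$ and $w00$. This gives $\alpha(w0)\ge(q+q^2+q^3)\alpha(w1)$ and $\beta(w1)\ge q'\beta(w0)$, so
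$$
\alpha(w0)\beta(w1)\ge\tfrac12\left(1+\tfrac23+\tfrac49\right)\alpha(w1)\beta(w0)\ge\alpha(w1)\beta(w0).
$$
If $w$ ends in $0$, the same inequality follows by applying the lemma to $\beta$ at $w$, $w1$ and $w11$. Discarding a special string can only reduce the count $\alpha(w1)$. Hence $p\le p'$.

We finish by downward induction on the length of $w$. If $w=\lambda$, the proportions of high strings are $p$ and $p'$. Otherwise let $\theta\le\theta'$ be the proportions of high strings for the next prefix of $\lambda$. If that prefix is $w1$, the proportions for $w$ are $p\theta\le p'\theta'$. If it is $w0$, they are $1-(1-p)(1-\theta)\le1-(1-p')(1-\theta')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}

\begin{proof}[Proof of Theorem \ref{thm:product}]
We have $M_{\cF}=\alpha(1)+a-1$ and $M_{\cG}=\beta(0)+b-1$. For the cut with string $\lambda$, put
$$
\bp(\lambda)=(\xi,\eta)\coloneqq\left(\frac{|\cA(P)|}{M_{\cF}},\frac{|\cB(Q)|}{M_{\cG}}\right),
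$$
so that $\bp(\emptyset)=(1,1)$. By Theorem \ref{thm:main}, the bound and the statement on equality will follow once we show that $\xi\eta<1$ unless $(\xi,\eta)=(1,1)$. By symmetry we may assume that $\lambda$ begins with $0$. Inequalities between vectors are meant coordinatewise.

We first estimate $\bp$ at a few cuts. In each use of Lemma \ref{lem:ratio} below, the factor in its lower bound is at least $\frac34$. For $1\le j<\ell$ it gives
$$
\beta(0^j)\ge\left(1+\tfrac34+\tfrac9{16}+\tfrac{27}{64}\right)\beta(0^{j+1})\ge\tfrac83\,\beta(0^{j+1}).
$$
The last three gaps can be chosen freely in $[0,k-1]$, so $\beta(0^{\ell-3})\ge k^3$. Consequently
$$
\varepsilon\coloneqq\frac{b-1}{\beta(0)}\le\frac{k-1}{k^3}\left(\frac38\right)^{\ell-4},\qquad\text{whence}\qquad\varepsilon\le\frac3{64}\quad\text{and}\quad\ell\varepsilon\le\frac3{16}.
$$
For $\lambda=0^{j-1}$ with $1\le j\le\ell$, we have $|\cA(P)|\le j\alpha(1)+a-1$ and $|\cB(Q)|=\beta(0^j)+b-1$. Thus
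\begin{equation}\label{eq:vertices}
\bp(0^{j-1})\le\left(j,\left(\tfrac38\right)^{j-1}+\varepsilon\right);\qquad\text{in particular}\quad\bp(0)\le\left(2,\tfrac{27}{64}\right),\quad\bp(00)\le\left(3,\tfrac3{16}\right).
\end{equation}
Moreover,
\begin{align*}
\alpha(1)&\ge\alpha(11)+\alpha(101)+\alpha(1001)+\alpha(10001)\ge\left(2+\tfrac34+\tfrac9{16}\right)\alpha(101)>3\alpha(011),\\
\beta(011)&\ge\beta(0110)+\beta(01110)\ge\tfrac9{16}\bigl(\beta(00)+\beta(010)\bigr),
\end{align*}
where we used $\alpha(101)=\alpha(011)$. The second line gives $\beta(011)\ge\frac9{25}\beta(0)\ge\frac9{25}\cdot\frac{64}{67}M_{\cG}>\frac13M_{\cG}$. Hence
\begin{equation}\label{eq:vertex01}
\bp(01)<\left(\tfrac43,\tfrac23\right).
\end{equation}

Now let $(w,\lambda',\lambda'')$ be one of the triples
$$
(011,\ \emptyset,\ 01),\qquad(010,\ 01,\ 0),\qquad(001,\ 0,\ 00).
$$
The strings that are high for $\lambda''$ but not for $\lambda'$ are exactly those with prefix $w$, and no special $\cB$-string is among them. If $\lambda$ begins with $w$, then Lemma \ref{lem:chord} gives
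\begin{equation}\label{eq:chord}
\bp(\lambda)\le(1-\theta)\,\bp(\lambda')+\theta\,\bp(\lambda''),
\end{equation}
where $\theta$ is the proportion of $\cB$-strings with prefix $w$ that are high for $\lambda$. For $\lambda=\lambda''$, the same holds with $\theta=1$. There are four cases.

\vspace{2mm}
\textbf{Case 1: $\lambda=01$, or $\lambda$ begins with $011$.} By \eqref{eq:vertex01} and \eqref{eq:chord}, $\xi+\eta\le2$. So $\xi\eta<1$ unless $\xi=\eta=1$.

\vspace{2mm}
\textbf{Case 2: $\lambda=0$, or $\lambda$ begins with $010$.} The function $\frac23\xi+\frac32\eta$ is less than $2$ at $(\frac43,\frac23)$ and at $(2,\frac{27}{64})$. By \eqref{eq:vertices}--\eqref{eq:chord}, it is less than $2$ at $\bp(\lambda)$. The inequality between the arithmetic and geometric means gives $\xi\eta<1$.

\vspace{2mm}
\textbf{Case 3: $\lambda=00$, or $\lambda$ begins with $001$.} The same argument applies to $\frac12\xi+2\eta$, which is less than $2$ at $(2,\frac{27}{64})$ and at $(3,\frac3{16})$.

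\vspace{2mm}
\textbf{Case 4: $\lambda$ begins with exactly $j$ zeros, where $3\le j<\ell$.} Then $\xi$ is at most the first coordinate of $\bp(0^j)$, and $\eta$ is at most the second coordinate of $\bp(0^{j-1})$. By \eqref{eq:vertices},
$$
\xi\eta\le(j+1)\left(\tfrac38\right)^{j-1}+\ell\varepsilon\le\tfrac9{16}+\tfrac3{16}<1.
$$

It remains to attain the bound when $n>\max\{(a-1)k,(b-1)\ell\}$. Fill an $(a-1)\times(b-1)$ array with distinct elements of $[2,n]$. Within $[2,n]$, extend its rows to disjoint $k$-sets $X_1,\ldots,X_{a-1}$ and its columns to disjoint $\ell$-sets $Y_1,\ldots,Y_{b-1}$. The families
\begin{align*}
\cF&=\{X_1,\ldots,X_{a-1}\}\cup\left\{A\in\tbinom{[n]}{k}:1\in A,\ A\text{ meets every }Y_j\right\},\\
\cG&=\{Y_1,\ldots,Y_{b-1}\}\cup\left\{B\in\tbinom{[n]}{\ell}:1\in B,\ B\text{ meets every }X_i\right\}
\end{align*}
are cross-intersecting and have sizes $M_{\cF}$ and $M_{\cG}$. Suppose that $\cF$ has a cover $S$ with $|S|\le a-1$. As $S$ meets every $X_i$, it does not contain $1$. As $|S|<\ell$, each $Y_j$ has an element outside $S$. These $b-1$ elements and $1$ extend to a $k$-subset of $[n]\setminus S$, which belongs to $\cF$, a contradiction. Thus $\tau(\cF)\ge a$, and in the same way $\tau(\cG)\ge b$.
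\end{proof}

\end{document}
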